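# A telescoping proof of two strong approximation theorems of Berthet and Mason

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two strong approximation theorems of Berthet and Mason (2006) for the empirical process, with better rates in both. It rests on an explicit recursion that turns bounded i.i.d. vectors, one at a time, into i.i.d. Gaussian vectors, in such a way that the errors telescope. The recursion is justified by one Taylor expansion, and no coupling theorem is quoted.

*AMS subject classifications:* 60F15, 62E17.
*Keywords and phrases:* coupling, empirical process, strong approximation.

## 1. Introduction

Berthet and Mason [2] extended two strong approximation results of Dudley and Philipp [7] by means of a deep estimate of Zaitsev [17]. We show that the following elementary inequality is enough. Throughout, $|\cdot|_\infty$ is the maximum norm on $\mathbb R^N$ and $\|\cdot\|_p$ is the norm of $L_p(\mathbb P)$.

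**Sequential coupling inequality.** *Let $Y_1,\dots,Y_n$, $n\ge2$, be i.i.d. centered random vectors with values in $[-1,1]^N$. On an extension of the probability space there are i.i.d. centered Gaussian vectors $Z_1,\dots,Z_n$, with the covariance of $Y_1$, such that for all $p\ge2$,*

$$
\Big\|\max_{m\le n}\Big|\sum_{k=1}^m(Y_k-Z_k)\Big|_\infty\Big\|_p\le A_p\,N\,n^{1/3}\log(nN),\tag{1.1}
$$

*where $A_p$ depends only on $p$.*

The idea is to keep a random reserve $W_k$, whose law is smooth and does not depend on $k$. At step $k$ we add $Y_k$ to the reserve. We then split the total into a new reserve and a Gaussian vector independent of it:

$$
W_{k-1}+Y_k=W_k+Z_k.\tag{1.2}
$$

The two sides have nearly the same density, so (1.2) can be arranged except with probability $1/n$. Summing over $k$ leaves only $W_m-W_0$ and the contribution of the exceptional steps, of which there is one on average.

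The proof of (1.1) is in Section 5.1. The theorems then follow from standard moment bounds for the oscillation of the empirical process.

### 1.1. The strong approximation problem

Let $X,X_1,X_2,\dots$ be i.i.d. with law $P$ on a measurable space $(\mathcal X,\mathcal A)$, and let $\mathcal F$ be a class of measurable real functions on $\mathcal X$. Write $Pf=\mathbb Ef(X)$, let $d_Q$ be the $L_2(Q)$ distance, and let $\|\cdot\|_{\mathcal F}$ be the supremum norm over $\mathcal F$.

The $P$-Brownian bridge $\mathbb G$ is the centered Gaussian process on $\mathcal F$ with covariance $P(fg)-Pf\,Pg$. As in [2], its paths are taken to be $d_P$-continuous. This is possible under either entropy condition below [6].

Given independent copies $\mathbb G_1,\mathbb G_2,\dots$ of $\mathbb G$, put

$$
S_m(f)=\sum_{k=1}^m\big(f(X_k)-Pf\big),\qquad T_m=\sum_{k=1}^m\mathbb G_k,\qquad \Delta_n=\max_{m\le n}\|S_m-T_m\|_{\mathcal F}.
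$$

Thus $S_m=\sqrt m\,\alpha_m$, where $\alpha_m$ is the empirical process. The problem is to construct the two sequences jointly so that $\Delta_n/\sqrt n$ is small.

### 1.2. Basic assumptions

We keep the standing assumptions of [2].

- **(F.i)** There is an $M>0$ such that $|f|\le M/2$ for every $f\in\mathcal F$.
- **(F.ii)** Every $f\in\mathcal F$ is the pointwise limit of a sequence from a fixed countable subclass $\mathcal F_\infty$.

By dominated convergence such a sequence also converges in $d_P$. Hence the supremum in $\Delta_n$ can be taken over $\mathcal F_\infty$, and $\Delta_n$ is measurable.

Constants may change from line to line. The letter $A$ denotes a universal constant, and $A_p$ depends only on $p$. The constants $C$ and $C_p$ may depend in addition on $M$ and on the entropy parameters.

## 2. Entropy conditions and main results

### 2.1. $L_2$-covering numbers

Let $N(\varepsilon,\mathcal F,d_Q)$ be the least number of open $d_Q$-balls of radius $\varepsilon$ that cover $\mathcal F$. With the envelope $M/2$ used in [2], the first entropy condition reads as follows.

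**(VC)** *There are $c_0,\nu_0>0$ such that $N(\varepsilon M/2,\mathcal F,d_Q)\le c_0\varepsilon^{-\nu_0}$ for all $0<\varepsilon<1$ and all probability measures $Q$.*

**Theorem 1.** *Assume* (F.i), (F.ii) *and* (VC), *and let $\theta=1/(6+6\nu_0)$. The sequences $(X_k)$ and $(\mathbb G_k)$ can be constructed on one probability space so that, for all $p\ge2$ and $n\ge2$,*

$$
\|\Delta_n\|_p\le C_p\,n^{1/2-\theta}\log n.\tag{2.1}
$$

*On this space, for every $0<\tau<\theta$ and $\gamma>0$ there is a $\rho>0$ such that*

$$
\mathbb P\{\Delta_n>\rho\,n^{1/2-\tau}\}\le n^{-\gamma}\quad(n\ge1),\qquad\text{and}\qquad\Delta_n=O(n^{1/2-\tau})\ \text{ a.s.}\tag{2.2}
$$

Theorem 1 of [2] is (2.2) with $n^{1/2-\tau}$ replaced by $n^{1/2-\tau(\alpha)}(\log n)^{\tau_2}$, where

$$
\tau(\alpha)=\frac{\alpha\tau_1-1/2}{1+\alpha},\qquad \frac1{2\tau_1}<\alpha<\frac1{\tau_1},\qquad\tau_1=\frac1{2+5\nu_0},\qquad\tau_2=\frac{4+5\nu_0}{4+10\nu_0}.
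$$

The function $\tau(\alpha)$ is increasing, so $\tau(\alpha)<\tau(1/\tau_1)=1/(6+10\nu_0)<\theta$. Their theorem therefore follows for all $\alpha$ and $\gamma$, on a single probability space.

### 2.2. Bracketing numbers

Let $N_{[\,]}(\varepsilon,\mathcal F,d_P)$ be the least number of brackets $\{f:l\le f\le u\}$ with $d_P(l,u)<\varepsilon$ that cover $\mathcal F$.

**(BR)** *There are $b_0>0$ and $0<r_0<1$ such that $\log N_{[\,]}(\varepsilon,\mathcal F,d_P)\le b_0^2\varepsilon^{-2r_0}$ for all $0<\varepsilon<1$.*

**Theorem 2.** *Assume* (F.i), (F.ii) *and* (BR), *and let $\kappa=(1-r_0)/(2r_0)$. The sequences $(X_k)$ and $(\mathbb G_k)$ can be constructed on one probability space so that, for all $p\ge2$ and $n\ge2$,*

$$
\|\Delta_n\|_p\le C_p\sqrt n\,(\log n)^{-\kappa}.\tag{2.3}
$$

*On this space, for every $0<\tau<\kappa$ and $H>0$ there is a $\rho>0$ such that*

$$
\mathbb P\{\Delta_n>\rho\sqrt n(\log n)^{-\tau}\}\le(\log n)^{-H}\quad(n\ge2),\qquad\text{and}\qquad\Delta_n=O\big(\sqrt n(\log n)^{-\tau}\big)\ \text{ a.s.}\tag{2.4}
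$$

Theorem 2 of [2] is the case of (2.4) in which $\kappa<1/2$ and $\tau=\kappa(1/2-\kappa)/(1-\kappa)$. This value of $\tau$ is less than $\kappa/2$.

## 3. Comments on other approaches

The proof in [2] couples a single sum on a finite grid of functions, using Zaitsev's estimate and the Strassen–Dudley theorem. It extends the coupling by the Berkes–Philipp lemma [1] and controls the error off the grid by the inequalities of Talagrand and Borell. Since only the final sum is coupled, time must then be cut into blocks short enough for the fluctuations inside them to be negligible. This leads to a five-term error decomposition, with a different choice of blocks for each theorem.

We retain the finite grid, which was already used in [7], and need none of the other steps. Inequality (1.1) controls all partial sums and all moments at once. The tail bounds then come from Markov's inequality, and one argument covers both theorems.

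Yurinskii's coupling [16] is the usual elementary alternative to Zaitsev's. See Pollard [13, Chapter 10] for an exposition, and Cattaneo, Masini and Underwood [4, 5] for extensions and applications to empirical processes. It also treats a single sum and passes through Strassen's theorem, and its failure probability decays only like a fixed power of the tolerance.

Couplings of all partial sums in high dimension were derived from Wasserstein central limit theorems by Mies and Steland [11] in $L_2$, and by Fang, Su, Wang and Wang [8] in $L_4$. They achieve a smaller power of $n$ than (1.1), and we do not claim that our rates are the best available. The fixed-sample Propositions 1 and 2 of [2], which are intermediate steps there, are neither used nor reproved here.

Our construction borrows four ideas.

- Comparing smoothed laws by a Taylor expansion with two matching moments is Lindeberg's method (see [13]).
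- Turning an inequality between densities into a coin toss is the splitting device of Doeblin and Nummelin [12].
- The outputs $Z_k$ are independent for the same reason as the departures in Burke's theorem on queues [3].
- Bounding partial sums by writing them as $W_m-W_0$, where $W_m$ has a fixed law, is the idea of the fixed point walk of Liu, Sah and Sawhney [10] in discrepancy theory.

We know of no earlier use of this combination for strong approximation.

## 4. Tools needed in proofs

We quote three standard inequalities, none of which concerns couplings.

### 4.1. Inequalities for empirical processes

Let $\mathcal G$ be a countable class of measurable functions $g$ with $|g|\le1$ and $Pg^2<\varepsilon^2$, where $0<\varepsilon<1$.

**Entropy bound.** *Let $D(u)$ be either $\sup_QN(u,\mathcal G,d_Q)$ or $N_{[\,]}(u,\mathcal G,d_P)$, and put $J=\int_0^\varepsilon\sqrt{1+\log D(u)}\,du$. Then*

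$$
\mathbb E\|S_n\|_{\mathcal G}\le A\big(\sqrt n\,J+J^2/\varepsilon^2\big).\tag{4.1}
$$

The two cases are [15, Theorem 2.1] and [14, Lemma 3.4.2]. They correspond to the two moment inequalities quoted in [2].

**Hoffmann-Jørgensen's inequality** ([9, Theorem 6.20], [14, Proposition A.1.6]). *For $p\ge2$,*

$$
\big\|\,\|S_n\|_{\mathcal G}\big\|_p\le A_p\big(\mathbb E\|S_n\|_{\mathcal G}+1\big).\tag{4.2}
$$

### 4.2. A maximal inequality

**Doob's inequality.** *If $(B_m)$ is a nonnegative submartingale and $p\ge2$, then*

$$
\big\|\max_{m\le n}B_m\big\|_p\le2\|B_n\|_p.\tag{4.3}
$$

We apply this to the supremum norms of partial sums of independent centered processes with a countable index set.

## 5. Proofs of main results

### 5.1. Construction of the Gaussian vectors

Let $Y$ be distributed as $Y_1$ in (1.1). Let $Z$ be centered Gaussian with the same covariance, which may be singular, and call its law $\mu$. With $\zeta$ a standard normal variable, set

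$$
c=e\big(e+\mathbb E|\zeta|^3e^{|\zeta|}\big),\qquad s=N(cn)^{1/3},\qquad w(x)=\prod_{j=1}^N\frac1{\pi s\cosh(x_j/s)}.
$$

The function $w$ is a probability density on $\mathbb R^N$, and it will be the density of the reserve. Adding an independent $Y$ or $Z$ to the reserve gives the densities

$$
q_Y(x)=\mathbb E\,w(x-Y),\qquad q_Z(x)=\mathbb E\,w(x-Z).
$$

We chose $w$ because its logarithm has bounded derivatives. This makes the ratio of the two densities close to 1 everywhere.

**Lemma 1.** *We have $q_Z\ge(1-1/n)\,q_Y$ on $\mathbb R^N$.*

*Proof.* Fix $x,y\in\mathbb R^N$, and put $u(t)=\log w(x-ty)$ and $b=\sum_j|y_j|/s$. The first three derivatives of $\log\cosh$ are bounded by 1 in absolute value, so $|u^{(i)}|\le b^i$ for $i=1,2,3$. For $0\le t\le1$ this gives

$$
e^{-b}w(x)\le w(x-ty)\le e^bw(x)\tag{5.1}
$$

and

$$
|(e^u)'''|=|u'''+3u'u''+(u')^3|\,e^u\le5b^3e^bw(x).
$$

By Taylor's formula,

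$$
\Big|w(x-y)-w(x)+y\cdot\nabla w(x)-\tfrac12\,y\cdot\nabla^2w(x)y\Big|\le b^3e^bw(x)\le\frac{w(x)}{cn}\cdot\frac1N\sum_{j=1}^N|y_j|^3e^{|y_j|}.
$$

The last step uses $b=(cn)^{-1/3}N^{-1}\sum_j|y_j|$, the bound $cn\ge1$, and the convexity of $t^3e^t$ on $[0,\infty)$.

Substitute $y=Y$ and $y=Z$ in turn and take expectations. The Taylor polynomial has the same expectation in both cases. Every coordinate of $Y$ is bounded by 1 and every coordinate of $Z$ has variance at most 1, so

$$
|q_Y(x)-q_Z(x)|\le\frac{w(x)}{cn}\big(e+\mathbb E|\zeta|^3e^{|\zeta|}\big)=\frac{w(x)}{en}.
$$

Finally, $b\le1$ when $y=Y$, so (5.1) gives $w(x)/e\le q_Y(x)$. □

*Proof of the sequential coupling inequality.* By Lemma 1 there is a probability density $r$ such that

$$
q_Z=\Big(1-\frac1n\Big)q_Y+\frac1n\,r.\tag{5.2}
$$

Take $W_0$ with density $w$. For $1\le k\le n$ take $R_k$ with density $r$, a Bernoulli variable $\xi_k$ with mean $1/n$, and a uniform variable $U_k$. All of these are independent of each other and of the original space. For $k=1,\dots,n$ carry out three steps.

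1. Put $V_k=W_{k-1}+Y_k$ if $\xi_k=0$, and $V_k=R_k$ if $\xi_k=1$.
2. Use $U_k$ to draw $Z_k$ from the probability measure $w(V_k-z)\,\mu(dz)/q_Z(V_k)$.
3. Put $W_k=V_k-Z_k$.

We claim that *$Z_1,\dots,Z_k,W_k$ are independent, each $Z_i$ has law $\mu$, and $W_k$ has density $w$.* This holds for $k=0$. Suppose that it holds for $k-1$. The variables $Y_k,\xi_k,R_k,U_k$ are independent of everything used before step $k$. Hence $V_k$ has density $q_Z$ by (5.2), and $(V_k,Z_k)$ has law $w(v-z)\,dv\,\mu(dz)$. It follows that $(W_k,Z_k)$ has the product law $w(x)\,dx\,\mu(dz)$. Moreover, this pair is a function of $(W_{k-1},Y_k,\xi_k,R_k,U_k)$, which is independent of $(Z_1,\dots,Z_{k-1})$. The claim follows.

Identity (1.2) holds whenever $\xi_k=0$. Therefore

$$
\sum_{k=1}^m(Y_k-Z_k)=W_m-W_0+\sum_{k=1}^m\xi_k\,(W_{k-1}+Y_k-W_k-Z_k).
$$

Let $K=\xi_1+\dots+\xi_n$, and let $L$ be the largest absolute value of a coordinate of any of the $3n+1$ vectors $W_k,Y_k,Z_k$. Then

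$$
\max_{m\le n}\Big|\sum_{k=1}^m(Y_k-Z_k)\Big|_\infty\le(2+4K)L.\tag{5.3}
$$

Since $\mathbb Ee^K=(1+(e-1)/n)^n\le e^{e-1}$, we have $\|2+4K\|_{2p}\le A_p$.

Each coordinate $\eta$ entering $L$ satisfies $\mathbb Ee^{|\eta|/(2s)}\le A$, by the form of $w$ and because $s\ge1$. A union bound gives

$$
\mathbb P\{L>2s(\log(nN)+t)\}\le Ae^{-t},\qquad t\ge0.
$$

Thus $\|L\|_{2p}\le A_p\,s\log(nN)$. Applying the Cauchy–Schwarz inequality to (5.3) proves (1.1). □

### 5.2. Construction of the Brownian bridges

Dividing $\mathcal F$ by $M$ preserves (VC) and changes only $b_0$ in (BR), so assume from now on that $M=1$.

Fix $0<\varepsilon<1$. Let $h_1,\dots,h_N$ be a maximal subset of $\mathcal F_\infty$ with pairwise $d_P$-distances at least $\varepsilon$. For each $f\in\mathcal F_\infty$ choose $\tilde f\in\{h_1,\dots,h_N\}$ with $d_P(f,\tilde f)<\varepsilon$. An open ball of radius $\varepsilon/2$ contains at most one $h_j$, and so does an $\varepsilon$-bracket. Hence

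$$
N\le c_0\varepsilon^{-\nu_0}\ \text{ under (VC)},\qquad N\le\exp(b_0^2\varepsilon^{-2r_0})\ \text{ under (BR)}.\tag{5.4}
$$

Put $\Lambda(\varepsilon)=\log(e/\varepsilon)$ under (VC), and $\Lambda(\varepsilon)=\varepsilon^{-2r_0}$ under (BR).

**Lemma 2.** *For each $n\ge2$ one can construct i.i.d. copies $X_1,\dots,X_n$ of $X$ and i.i.d. copies $\mathbb G_1,\dots,\mathbb G_n$ of $\mathbb G$ such that, for all $p\ge2$,*

$$
\|\Delta_n\|_p\le C_p\Big(Nn^{1/3}\log(nN)+\varepsilon\sqrt{n\Lambda(\varepsilon)}+\Lambda(\varepsilon)\Big).\tag{5.5}
$$

*Proof.* Write $h=(h_1,\dots,h_N)$. Apply (1.1) to $Y_k=h(X_k)-Ph$ to obtain $Z_1,\dots,Z_n$.

We extend each $Z_k$ to a bridge by linear regression. Let $\Sigma^+$ be the pseudoinverse of the covariance matrix of $h(X)$, and put $\beta(f)=\Sigma^+\operatorname{Cov}(h(X),f(X))$. The map $\beta$ is $d_P$-continuous. The residual process $\mathbb G^\perp(f)=\mathbb G(f)-\beta(f)\cdot\mathbb G(h)$ is uncorrelated with $\mathbb G(h)$, and so independent of it. Take independent copies $\mathbb G_k^\perp$ of $\mathbb G^\perp$, independent of everything else, and set

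$$
\mathbb G_k(f)=\beta(f)\cdot Z_k+\mathbb G_k^\perp(f).
$$

The pairs $(Z_k,\mathbb G_k)$ are then independent copies of $(\mathbb G(h),\mathbb G)$. In particular $\mathbb G_k(h)=Z_k$ a.s. With

$$
B_m=\sup_{f\in\mathcal F_\infty}|S_m(f)-S_m(\tilde f)|,\qquad B_m'=\sup_{f\in\mathcal F_\infty}|T_m(f)-T_m(\tilde f)|,
$$

we obtain

$$
\Delta_n\le\max_{m\le n}\Big|\sum_{k=1}^m(Y_k-Z_k)\Big|_\infty+\max_{m\le n}B_m+\max_{m\le n}B_m'.\tag{5.6}
$$

Now $B_m=\|S_m\|_{\mathcal G}$ for the class $\mathcal G=\{f-\tilde f:f\in\mathcal F_\infty\}$, which satisfies the assumptions of Section 4.1. Its covering and bracketing numbers at $u$ are at most the squares of those of $\mathcal F$ at $u/2$. Hence

$$
J\le C\int_0^\varepsilon\sqrt{\Lambda(u)}\,du\le C\varepsilon\sqrt{\Lambda(\varepsilon)}.
$$

By (4.1) and (4.2), for every sample size $m\ge1$,

$$
\|B_m\|_p\le C_p\big(\varepsilon\sqrt{m\Lambda(\varepsilon)}+\Lambda(\varepsilon)\big).\tag{5.7}
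$$

Divide (5.7) by $\sqrt m$ and let $m\to\infty$ with $\varepsilon$ fixed. For each finite $I\subset\mathcal F_\infty$, the multivariate central limit theorem and Fatou's lemma give

$$
\Big\|\max_{f\in I}|\mathbb G(f)-\mathbb G(\tilde f)|\Big\|_p\le C_p\,\varepsilon\sqrt{\Lambda(\varepsilon)}.
$$

Let $I$ increase to $\mathcal F_\infty$. Since $T_n$ has the law of $\sqrt n\,\mathbb G$, monotone convergence yields

$$
\|B_n'\|_p\le C_p\,\varepsilon\sqrt{n\Lambda(\varepsilon)}.\tag{5.8}
$$

Bound the first term of (5.6) by (1.1), and the other two by (4.3), (5.7) and (5.8). This proves (5.5). □

### 5.3. Proofs of the strong approximations

*Proof of Theorems 1 and 2.* Let $a_n=n^{1/2-\theta}\log n$ under (VC), and $a_n=\sqrt n(\log n)^{-\kappa}$ under (BR). We first choose $\varepsilon$ in Lemma 2.

- Under (VC), take $\varepsilon=n^{-\theta}$. Since $\nu_0\theta+1/3=1/2-\theta$, (5.4) gives $Nn^{1/3}\le c_0n^{1/2-\theta}$. Also $\Lambda(\varepsilon)=1+\theta\log n$.
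- Under (BR), take $\varepsilon=\min\{1/2,(12b_0^2/\log n)^{1/(2r_0)}\}$. For large $n$, (5.4) gives $N\le n^{1/12}$. The three terms of (5.5) are then $O(n^{5/12}\log n)$, $O(a_n)$ and $O(\log n)$.

In both cases the right side of (5.5) is at most $C_pa_n$ for all $n\ge2$.

Now cut the positive integers into consecutive blocks of lengths $2,4,8,\dots$, and apply Lemma 2 on each block independently. On the product space, both $(X_k)$ and $(\mathbb G_k)$ are i.i.d. sequences. If $2^{\ell-1}<n\le2^\ell$, then $\Delta_n$ is at most the sum of the maximal errors of the first $\ell$ blocks. The ratio $a_{2^{j+1}}/a_{2^j}$ has a limit greater than 1, so

$$
\|\Delta_n\|_p\le C_p\sum_{j=1}^\ell a_{2^j}\le C_p\,a_n.
$$

This proves (2.1) and (2.3).

For the tail bounds, let $(b_n,\delta_n)=(n^{1/2-\tau},n^{-\gamma})$ under (VC), and $(b_n,\delta_n)=(\sqrt n(\log n)^{-\tau},(\log n)^{-H})$ under (BR). Because $\tau<\theta$ in the first case and $\tau<\kappa$ in the second, we can fix $p$ so large that $(a_n/b_n)^p=O(\delta_n)$. For large enough $\rho$, Markov's inequality gives

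$$
\mathbb P\{\Delta_n>\rho b_n\}\le\Big(\frac{C_pa_n}{\rho b_n}\Big)^p\le\delta_n,\qquad n\ge2.
$$

The case $n=1$ of (2.2) is trivial.

Finally take $\gamma=H=2$, so that $\sum_\ell\delta_{2^\ell}<\infty$. By the Borel–Cantelli lemma, $\Delta_{2^\ell}=O(b_{2^\ell})$ a.s. Since $\Delta_n$ is nondecreasing and $b_{2^\ell}\le\sqrt2\,b_n$ for $2^{\ell-1}<n\le2^\ell$, we conclude that $\Delta_n=O(b_n)$ a.s. This proves (2.2) and (2.4). □
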